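# A short proof that one cop wins in a splinegon, in linearly many moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubiw, Snoeyink and Vosoughpour proved that one cop catches a robber in $O(n^2+d)$ straight-line moves inside a splinegon with $n$ arcs and link diameter $d$. We give a simpler proof, based on the fact that the region behind the cop and its complement are both geodesically convex. The proof gives the bound $5n+4d$, which is optimal up to a constant factor.

## 1. Introduction

A *splinegon* $R$ is a closed plane region bounded by a Jordan curve made of $n$ smooth arcs, each lying on the boundary of its own convex hull. The ends of the arcs are the *vertices*. Two points *see* each other if the segment joining them lies in $R$. The *link diameter* $d$ is the least number such that any two points are joined in $R$ by a path of at most $d$ segments.

A cop and then a robber choose points of $R$. They move alternately, cop first. A move goes to any point the player sees, possibly the current one. The cop wins by moving to the robber's point.

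**Previous results.** The main theorem of Lubiw, Snoeyink and Vosoughpour [6, Theorem 4] says that if $d$ is finite, the cop wins in $O(n^2+d)$ moves; see also the thesis [7]. I know of no other proof and no better bound. They also give a worst-case lower bound of $\Omega(n+d)$, and ask whether it can be raised to $\Omega(n^2+d)$ [6, Open Problem 3].

**What is new.** We prove the following under the same hypotheses. It implies their theorem and answers their question in the negative.

> **Theorem.** In a splinegon with $n$ arcs and finite link diameter $d$, the cop wins from any starting point in fewer than $5n+4d$ moves.

In [6] the cop stops at common tangents of the boundary, of which there may be quadratically many. The proof that the robber's region shrinks distinguishes four patterns of left and right turns and needs two sliding-tangent lemmas. Moves are then charged to five kinds of events.

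Here each position determines a set $X$, the cop's *territory*, with the property

$$\text{if the shortest path from } y \text{ to } z \text{ meets } X \text{ and } z\notin X, \text{ then } y\in X. \tag{$\star$}$$

This one rule replaces the analysis of turns and both sliding-tangent lemmas. Common tangents are never used, and one potential function counts the curved steps. No general position is assumed.

**Credit.** Several ideas come from [6]: walking along a tangent, stopping at a point that depends on the robber, and measuring a growing region by vertices and links. Staying on shortest paths to the evader is the idea of the lion's strategy [1, 5]. Separation by straight crosscuts is used by Bourgin and Renz [3].

## 2. Shortest paths

We use elementary plane topology and two standard facts about shortest paths. With its length metric, $R$ is a CAT(0) space [2, Theorem 2.1]. This gives the first fact [4, Proposition II.1.4].

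**(F1)** *Any $x,y\in R$ are joined by a unique shortest path $[x,y]$ in $R$. Every locally shortest path is shortest.*

Call an arc *concave* if it bends away from $R$. By (F1), concave arcs and segments in $R$ are shortest paths, and two shortest paths meet in a connected set. A shortest path is straight away from vertices and concave arcs, so it consists of finitely many segments and pieces of concave arcs.

Near a boundary point $b$, the region $R$ is a curvilinear sector of angle at most $2\pi$. The angle is $\pi$ if $b$ is not a vertex. For $y\ne b$, let $\theta(y)$ be the direction in which $[b,y]$ leaves $b$, measured as a real angle within this sector. The second fact is the usual taut-string condition.

**(F2)** *For $y,z\neq b$, we have $b\in[y,z]$ if and only if $|\theta(y)-\theta(z)|\ge\pi$.*

Indeed, a smaller angle can be cut short. Otherwise $[b,y]$ and $[b,z]$ have intrinsic angle $\pi$, and in a CAT(0) space their union is then shortest.

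From now on, a set is *convex* if it contains $[x,y]$ whenever it contains $x$ and $y$. The *ray* from $b$ in a given direction is the longest segment in $R$ that starts at $b$ in that direction. Sets such as $\{\theta\le 0\}$ do not include $b$.

**Lemma 1.** *Let $b\in\partial R$.*

*(a) For every interval $I$, the set $\{\theta\in I\}\cup\{b\}$ is convex.*

*(b) If $\theta(y)\ne\theta(z)$, every path in $R$ from $y$ to $z$ meets the ray from $b$ in direction $\theta(z)$.*

*Proof.* Let $t$ be a direction strictly inside the sector. Let $\sigma_t$ be the segment from $b$ in direction $t$ to the next boundary point. It cuts $R$ into two closed regions. Both are convex, because a shortest path cannot leave $\sigma_t$ and return to it. For the same reason, $\{\theta<t\}$ and $\{\theta>t\}$ lie strictly on opposite sides of $\sigma_t$.

(a) Suppose $y,z$ are in the set and $x$ is not. For a suitable $t$, one of the two closed regions contains $y$ and $z$ but not $x$. Hence $x\notin[y,z]$.

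(b) The path meets $\sigma_t$ for every $t$ strictly between $\theta(y)$ and $\theta(z)$. Let $t\to\theta(z)$. Since the path is compact and $R$ is closed, a limit of the meeting points lies on both the path and the ray. ∎

## 3. The cop's territory

If the cop sees the robber on his turn, he wins. A *position* is a pair $(c,r)$ with the cop at $c$, about to move, and the robber at a point $r$ hidden from $c$.

Let $[c,b]$ be the longest initial segment of $[c,r]$, allowing $b=c$. Then $b\in\partial R$, and there are two types of position.

- **Corner.** The path $[c,r]$ has a corner at $b$. By (F2), its angle inside $R$ exceeds $\pi$, so $b$ is a vertex. Put $u=b$. Measure $\theta$ at $b$ so that $\theta(c)=0$ and $\theta(r)>\pi$. Put
$$X=\{\theta\le0\}.$$

- **Curved.** Otherwise the path leaves $b$ along a concave arc that immediately curves away from its tangent. Let $\gamma$ be the part of this arc from $b$, in the direction of travel, to its end vertex $u$. Measure $\theta$ at $b$ so that $\theta(r)=\pi$ is the largest angle in the sector. Then $c=b$ or $\theta(c)=0$. Put
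$$X=\{\theta\le0\}\cup\{b\}.$$

We call $X$ the *territory* of the position. In both types, $c\in X$ and $u$ is a vertex outside $X$.

**Lemma 2.**

*(a) Both $X$ and $R\setminus X$ are convex. In particular, $(\star)$ holds.*

*(b) If $y\in X$ and $\theta(x)\ge\pi$, then $b\in[y,x]$. No point of $X$ sees $r$.*

*(c) The longest initial segment of $[c,u]$ is $[c,b]$. Some path from $r$ to $u$ is hidden from $c$, except possibly at $u$.*

*Proof.* (a) The set that contains $b$ is convex by Lemma 1(a). On the other set, any two values of $\theta$ differ by less than $\pi$: they lie in $(-\pi,0]$ in a corner position and in $(0,\pi]$ in a curved one. By (F2), shortest paths between its points avoid $b$. So it too is convex by Lemma 1(a).

(b) The first claim is (F2). Hence $[y,r]$ either has a corner at $b$ or contains a curved piece of $\gamma$.

(c) In a corner position $u=b$, and the path $[r,b]$ works. In a curved position $[c,u]=[c,b]\cup\gamma$. Follow $[r,b]$ until it meets $\gamma\setminus\{b\}$, and then follow $\gamma$ to $u$. ∎

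## 4. The strategy

The cop plays in *rounds* of one or two moves. Each round starts from a position and, unless the robber becomes visible on the cop's turn, ends in a new position. We show that the territory grows from round to round.

Write $(c',r')$ for the position after the first move and the robber's reply, and $b',u',X'$ for its data. We repeatedly use that **$c'\in X'$, while every point that sees $r'$ is outside $X'$**. In particular, $r,r'\notin X'$.

### Corner rounds

The cop moves to $c'=b$. For every $y\in X$, the path $[y,r]$ passes through $b\in X'$, so $y\in X'$ by $(\star)$. Thus $X\subseteq X'$, and the territory gains the vertex $b$.

In a polygon every position is a corner position, so this already proves the polygon theorem [6, Theorem 2].

### Curved rounds

We need a window, a pocket and a cap.

```
  c         b        c'      m            e
  o---------o--------o-------o------------o     w = [b,e]
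     X   .-' ``--..__     T   \
       .'            ``-._     \ S
                      γ   `-.   \        P
        outside R            `.  \
                               `. \          o r
                                 `o p
                                  |
                                  o u
```

The *window* $w=[b,e]$ is the ray from $b$ in direction $\pi$, tangent to $\gamma$. It has positive length. This is clear unless $b$ is a cusp of angle $0$. At such a cusp, $b$ can see in no other direction, and it sees some other point because $d$ is finite.

The *pocket* $P$ is the set of points reachable from $r$ by a path in $R\setminus w$. It contains $\gamma\setminus\{b\}$. By Lemma 1(b), $\theta=\pi$ on $P$. Since $P$ misses $w$, the point $b$ sees no point of $P$. Lemma 2(b) therefore gives:

$$\text{if } y\in X \text{ and } x\in P, \text{ then } b\in[y,x] \text{ and } y \text{ does not see } x. \tag{1}$$

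Let $p$ be the first point of $\gamma$ that lies on $[e,u]$. Since $e,u\notin X$, we have $p\ne b$. Consider a point $t$ of $\gamma$ strictly between $b$ and $p$. The path $[t,b]$ starts in the backward tangent direction at $t$. The path $[t,e]$ does not, since otherwise $t\in[e,u]$ by (F2). By Lemma 1(b), applied at $t$, the backward tangent ray at $t$ meets $w$.

Letting $t\to p$, we find that the backward tangent ray at $p$ meets $w$ at a point $m$. Since all these tangents meet $w$, the arc $\gamma$ turns by less than $\pi$ between $b$ and $p$. This part of $\gamma$ therefore lies in the triangle $bmp$.

Let $S$ be the segment $[m,p]$. The *cap* $T$ is the closed part of the triangle bounded by $\gamma$, $[b,m]$ and $S$. Its boundary lies in $R$, so $T\subseteq R$. Since $w$ joins two boundary points, $P$ lies on only one side of $w$, the side of $T$. As $\gamma\subseteq\partial R$, it follows that

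$$\text{a path in } P\cup w \text{ can leave } T \text{ only through } S. \tag{2}$$

The cop plays as follows.

> **First move.** Walk from $c$ through $b$ towards $m$. Stop at the first point $c'$ of $[b,m]$ that lies on $[v,r]$ for some vertex $v\notin X$. If there is none, stop at $c'=m$.
>
> **Second move.** If the robber's reply $r'$ lies in $P$ and $c'$ sees a point $z\in S\cap[b,r']$, move to $z$. Otherwise the round ends without a second move.

Note that $c'\ne b$, because the paths $[v,r]$ avoid $X$.

**Lemma 3.** *The territory after a curved round contains $X$. Moreover, it contains a vertex outside $X$ or meets $S$.*

*Proof.* Suppose the second move is made. The new territory contains $z\in S$ and does not contain $r'$. By (1), $z\in[y,r']$ for every $y\in X$. So the new territory contains $X$, by $(\star)$.

Now suppose there is no second move. Either $c'=m$, and $X'$ meets $S$, or $c'\in[v,r]$ for a vertex $v\notin X$, and $v\in X'$ by $(\star)$. It remains to show that every $y\in X$ lies in $X'$.

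*Case 1: $r'\in P$.* The path $[b,r']$ cannot return to $w$ after leaving it, so it lies in $P\cup w$. Let $z$ be its first point on $S$, or $z=r'$ if there is none. Then $z\in T$ by (2), and $c'$ does not see $z$.

The only obstacle to visibility within $T$ is $\gamma$. So $[b,z]$ follows $\gamma$ beyond the point $q$ where the tangent from $c'$ other than $w$ last touches $\gamma$. The path $[c',q]\cup[q,r']$ is locally shortest, and hence equals $[c',r']$. Thus $(c',r')$ is a curved position with $b'=q$, and $q\in X'$. By (1), $q\in[y,r']$, so $(\star)$ gives $y\in X'$.

*Case 2: $r'\notin P$.* The robber's move meets $w$ at a point $x$. This point sees both $r$ and $r'$, so $x\neq b$ and $x\notin X'$. If $c'\in[b,x]$, then $c'\in[y,x]$ by Lemma 2(b), and $(\star)$ gives $y\in X'$.

Otherwise $x$ lies strictly between $b$ and $c'$. We show that this is impossible, because the vertex $u'$ would have stopped the cop earlier.

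First, $u'\notin X$. If it were in $X$, then $[c',u']$ would begin with the segment $[c',b]$, by Lemma 2(b). By Lemma 2(c), $x$ would then lie strictly between $c'$ and $b'$, and hence in $X'$.

By the stopping rule, $[u',r]$ therefore misses the part of $w$ before $c'$. The rest of the window, $[c',e]$, lies in $X'$, by $(\star)$ applied to segments ending at $x$. Since $u',r\notin X'$, the path $[u',r]$ misses this part too. Hence $u'\in P$.

By Lemma 2(c), some path from $r'$ to $u'$ is hidden from $c'$ except possibly at $u'$. Since $c'$ sees all of $w$ and $u'\notin w$, this path avoids $w$. So $r'\in P$, a contradiction. ∎

## 5. Counting the rounds

The territories at the starts of the rounds form an increasing sequence, and all contain the cop's starting point $c_0$. For such a territory $X$, let $\lambda(X)$ be the least number of segments in a polygonal path in $R$ from $c_0$ to a point outside $X$. Put

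$$\Phi(X)=\lambda(X)+(\text{number of vertices in }X).$$

Neither term decreases during the game. Since $1\le\lambda(X)\le d$ and $u\notin X$, we have $1\le\Phi(X)\le n+d-1$.

The *sense* of a curved round is the direction, clockwise or counterclockwise, in which $\gamma$ runs around $\partial R$.

**Lemma 4.** *Suppose a curved round starts with territory $X$, and a later curved round of the same sense starts with territory $Y$. Then $\Phi(Y)>\Phi(X)$.*

*Proof.* Use the notation of Section 4 for the earlier round, and $\bar b,\bar u,\bar\gamma$ for the later one. We may assume that $X$ and $Y$ contain the same vertices. Then $u\notin Y$, and $Y$ meets $S$ by Lemma 3.

*The point $\bar b$ lies on $\gamma$.* If $\gamma$ and $\bar\gamma$ were on different arcs, then $b,u,\bar b,\bar u$ would occur in this cyclic order on $\partial R$. The paths $[b,\bar b]\subseteq Y$ and $[u,\bar u]\subseteq R\setminus Y$ would then meet, which is impossible. So $\gamma$ and $\bar\gamma$ are on the same arc. Since $b\in Y$ and $\bar\gamma\setminus\{\bar b\}$ misses $Y$, the point $\bar b$ is at or after $b$.

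*The point $p$ lies in $Y$.* Suppose not. Since $[b,\bar b]\subseteq Y$, the point $\bar b$ strictly precedes $p$, and it sees $m$ within $T$. If $\bar b=b$, then $m$ is on the forward tangent at $\bar b$. Otherwise $\bar b$ is not a vertex, and $m$ is off its tangent line because $\gamma$ curves between $\bar b$ and $p$. Either way, the definition of territory gives $m\notin Y$. Then $S=[m,p]$ misses $Y$, a contradiction.

Since $p\in[e,u]$, the rule $(\star)$ gives $e\in Y$. By convexity, $w=[b,e]\subseteq Y$. The convex set $R\setminus Y$ thus misses $w$ and contains $u$, so it lies in $P$.

By (1), no point of $X$ sees a point outside $Y$. So in any polygonal path from $c_0$ to a point outside $Y$, the last segment starts outside $X$. Hence $\lambda(Y)>\lambda(X)$. ∎

**Proof of the Theorem.** Different corner rounds use different vertices $b$, so there are at most $n$ of them, each taking one move. By Lemma 4, there are at most $n+d-1$ curved rounds of each sense, each taking at most two moves. The rounds continue until the cop sees the robber on his turn, and one more move then wins. The total number of moves is at most

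$$n+4(n+d-1)+1<5n+4d. \qquad ∎$$
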